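\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hyp}{\mathbb{H}}
\newcommand{\Mtil}{\widetilde{M}}
\newcommand{\htil}{\widetilde{h}}

\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\area}{Area}

\numberwithin{equation}{section}

\title[Large balls in the universal cover of surfaces]{Large balls in the universal cover of surfaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
S.~Karam proved that if a metric on a closed hyperbolic surface has area at most $\delta$ times the hyperbolic area, for a small universal constant $\delta$, then for each $R\geq 1$ some $R$-ball of its universal cover is at least as large as a hyperbolic $R$-ball. O.~Chodosh and N.~Vikman recently showed that this holds with $\delta=1$ and for all radii. We give a simpler proof of the theorem in this sharp form. After uniformization, it consists of one change of variables, used twice, and a convexity inequality. The proof also applies to conformally hyperbolic metrics in every dimension.
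\end{abstract}

\maketitle

\section{Introduction}\label{secint}

Given a closed connected Riemannian manifold $(M,h)$ with universal cover $(\Mtil,\htil)$, set
$$V_{(\Mtil,\htil)}(R):=\sup_{\tilde{x}\in\Mtil}\vol B_{\htil}(\tilde{x},R).$$
For a hyperbolic surface, this function is
$$V_{\Hyp^2}(R)=2\pi(\cosh R-1).$$

Suppose that $M^n$ carries a hyperbolic metric $hyp$ and that $\vol(M,h)<\vol(M,hyp)$. The entropy inequalities of A.~Katok \cite{Kat} for $n=2$, and of G.~Besson, G.~Courtois and S.~Gallot \cite{BCG} in general, show that $V_{(\Mtil,\htil)}(R)>V_{\Hyp^n}(R)$ once $R$ exceeds a threshold depending on $h$. L.~Guth \cite{Gu} conjectured that no threshold is needed. He proved the inequality for $R=1$ when the ratio of the two volumes is less than a small constant $\delta(n)$, and asked whether one constant could serve for all $R\geq 1$. For surfaces, S.~Karam gave the answer.

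\begin{theorem}[Karam, \cite{Kar}]\label{thmKaram}
There are constants $\delta,c>0$ with the following property. For every closed hyperbolic surface $(M,hyp)$ and every metric $h$ on $M$ with $\area(M,h)\leq\delta\area(M,hyp)$,
\begin{enumerate}
\item $V_{(\Mtil,\htil)}(R)\geq V_{\Hyp^2}(R)$ for all $R\geq 1$;
\item $V_{(\Mtil,\htil)}(R)\geq V_{\Hyp^2}(cR)$ for all $R\geq 0$.
\end{enumerate}
\end{theorem}

His proof passes to a finite cover of large systole, regularizes the metric, and applies a growth theorem for metric graphs to a shortest graph carrying the homology. Statement (1) was extended to all dimensions by H.~Zhang \cite{Zh}, after partial results in \cite{BK,Sa,Al}. Graphs play no role below, and we refer to \cite{KS} for the sharp result in that setting.

The simplest earlier proof of Theorem \ref{thmKaram} that we know is the one presented by O.~Chodosh and N.~Vikman \cite{CV}. It relies on uniformization and settles Guth's conjecture for surfaces. Our purpose is to give a simpler proof, with no loss in the constants. Thus we prove the following statement, which contains both parts of Theorem \ref{thmKaram} with $\delta=c=1$.

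\begin{maintheorem}\label{mainA}
Let $h$ be a metric on a closed hyperbolic surface $(M,hyp)$ with $\area(M,h)\leq\area(M,hyp)$. Then, for every $R\geq 0$,
$$V_{(\Mtil,\htil)}(R)\geq V_{\Hyp^2}(R).$$
\end{maintheorem}

We obtain it from a scale-invariant version, which is equivalent to the inequality of \cite[Theorem 4]{CV}.

\begin{maintheorem}\label{mainB}
Let $h$ be any metric on a closed hyperbolic surface $(M,hyp)$, and put $a=\area(M,h)/\area(M,hyp)$. Then, for every $R\geq 0$,
$$V_{(\Mtil,\htil)}(R)\geq a\,V_{\Hyp^2}\big(R/\sqrt{a}\big).$$
\end{maintheorem}

The dimension matters only for uniformization, so the same proof gives the following analog.

\begin{maintheorem}\label{mainC}
Let $(M,h_0)$ be a closed manifold whose universal cover $X$ is $\Hyp^n$ or the Euclidean space $\R^n$, with $n\geq 2$. If $h$ is conformal to $h_0$ and $\vol(M,h)\leq\vol(M,h_0)$, then, for every $R\geq 0$,
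$$V_{(\Mtil,\htil)}(R)\geq V_X(R).$$
\end{maintheorem}

Here is the idea behind Theorem \ref{mainB}. Write $h=f^2h_0$ with $h_0$ hyperbolic. An $R$-ball of $\htil$ contains all hyperbolic segments of $\htil$-length less than $R$ issuing from its center. Its area is therefore bounded below by an integral of $f^2\sinh t$ along such segments. This integral is hard to estimate, because $f$ is evaluated at the moving endpoint. After averaging over the centers, however, we may hold the endpoint fixed and move the center instead. The factor $f^2$ then comes out of the integral, which becomes $f^2(\cosh T-1)$, where $T$ is the hyperbolic distance that the center can travel. The same exchange, applied to length instead of area, shows that $fT$ has mean $R$. Convexity does the rest.

Several ingredients are borrowed. Averaging the conformal factor along the hyperbolic geodesic flow is Katok's method \cite{Kat}. The star-shaped subset of the ball and the final use of the Jensen and Cauchy--Schwarz inequalities are in \cite{CV}, as is the identity \eqref{eqlength}, derived there in another way. Chodosh and Vikman trace the strategy of averaging areas to work of M.~Katz and S.~Sabourau. The exchange of endpoints is an instance of the mass transport principle, in the spirit of Kac's recurrence formula \cite{Kac}.

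What we add is the observation that, for the \emph{unweighted} Liouville measure, this exchange gives the mean area of the star-shaped sets in closed form; see \eqref{eqarea}. In \cite{CV}, the geodesic flow is reparametrized by $h$-length, a weighted measure is shown to be invariant under the new flow, and the area is rewritten as a double integral along its orbits. The key step there is to reverse the flow, which gives a second expression for the mean area, and to combine the two expressions by the arithmetic--geometric mean inequality. None of these steps is needed here.

Section \ref{secprel} lists the three classical facts that we use, and Section \ref{secexchange} contains the change of variables. Theorems \ref{mainA} and \ref{mainB} are proved in Section \ref{secproofs}, and Theorem \ref{mainC} in Section \ref{secconformal}.

\section{Preliminaries}\label{secprel}

Let $h$ be a smooth Riemannian metric on a closed hyperbolic surface $(M,hyp)$.

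\medskip
\noindent\emph{Uniformization.} There is a unique hyperbolic metric $h_0$ on $M$ such that $h=f^2h_0$ for a smooth function $f>0$. (If $M$ is not orientable, the metric obtained on the orientation cover descends to $M$ by uniqueness.) By the Gauss--Bonnet formula, $\area(M,h_0)=\area(M,hyp)$.

\medskip
\noindent\emph{Polar coordinates.} The universal cover of $(M,h_0)$ is $\Hyp^2$. At each of its points the exponential map is a diffeomorphism, and in polar coordinates the hyperbolic area element is $\sinh t\,dt\,d\theta$.

\medskip
\noindent\emph{Liouville's theorem} (see \cite[Chapter VII]{Ch}). Let $UM$ be the unit tangent bundle of $(M,h_0)$, let $d\theta$ be the angle measure on its fibers $U_xM$, and let $dA_0$ be the area element of $h_0$. The geodesic flow $\varphi_t$ of $h_0$ preserves the probability measure
$$d\mu=\frac{d\theta\,dA_0}{2\pi\area(M,h_0)}$$
on $UM$.

\medskip
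For $v\in U_xM$ we write $f(v)$ for $f(x)$. Since the area element of $h$ is $f^2dA_0$, we have
\begin{equation}\label{eqa}
\int_{UM}f^2\,d\mu=\frac{\area(M,h)}{\area(M,hyp)}=a.
\end{equation}

\section{Exchanging the endpoints of a segment}\label{secexchange}

In this section we fix $R>0$ and count the hyperbolic segments of $h$-length less than $R$ in two ways: by their initial vector and by their final vector.

\begin{definition}\label{deftimes}
For $v\in UM$, let $S(v)$ and $T(v)$ be the times that the $h_0$-geodesic through $v$ needs to cover the $h$-length $R$, forwards and backwards respectively:
$$\int_0^{S(v)}f(\varphi_tv)\,dt=R=\int_{-T(v)}^{0}f(\varphi_tv)\,dt.$$
As $f$ is continuous and has a positive minimum, $S$ and $T$ are well-defined positive continuous functions on $UM$.
\end{definition}

\begin{lemma}\label{lemexchange}
For every continuous function $F:UM\times[0,\infty)\to[0,\infty)$,
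$$\int_{UM}\int_0^{S(v)}F(\varphi_tv,t)\,dt\,d\mu(v)=\int_{UM}\int_0^{T(w)}F(w,t)\,dt\,d\mu(w).$$
\end{lemma}

\begin{proof}
By the theorems of Liouville and Fubini, the bijection $(v,t)\mapsto(w,t)=(\varphi_tv,t)$ of $UM\times[0,\infty)$ preserves $d\mu\,dt$. The conditions $t<S(v)$ and $t<T(w)$ are equivalent, since each says that $\int_0^tf(\varphi_sv)\,ds<R$.
\end{proof}

\section{Proofs of Theorem \ref{mainA} and Theorem \ref{mainB}}\label{secproofs}

\begin{proof}[Proof of Theorem \ref{mainB}]
We may assume that $R>0$.

\medskip
\noindent\emph{Step 1: length.} Apply Lemma \ref{lemexchange} to $F(w,t)=f(w)$. The inner integral on the left equals $R$ by the definition of $S$, so
\begin{equation}\label{eqlength}
R=\int_{UM}fT\,d\mu.
\end{equation}

\medskip
\noindent\emph{Step 2: area.} Let $\tilde{x}$ be a lift of $x\in M$, and use hyperbolic polar coordinates $(t,v)$ around $\tilde{x}$, with $v\in U_xM$. If $t<S(v)$, the radial segment from $\tilde{x}$ to the point $(t,v)$ has $\htil$-length less than $R$, so this point lies in $B_{\htil}(\tilde{x},R)$. Hence
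$$V_{(\Mtil,\htil)}(R)\geq\area B_{\htil}(\tilde{x},R)\geq\int_{U_xM}\int_0^{S(v)}f(\varphi_tv)^2\sinh t\,dt\,d\theta(v).$$
Average over $x$ with respect to $dA_0$, and apply Lemma \ref{lemexchange} to $F(w,t)=f(w)^2\sinh t$. This gives
\begin{equation}\label{eqarea}
V_{(\Mtil,\htil)}(R)\geq 2\pi\int_{UM}f^2\,(\cosh T-1)\,d\mu.
\end{equation}

\medskip
\noindent\emph{Step 3: convexity.} The function
$$\Phi(s):=V_{\Hyp^2}(\sqrt{s})=2\pi\sum_{k\geq1}\frac{s^k}{(2k)!}$$
is increasing and convex on $[0,\infty)$. By \eqref{eqlength} and the Cauchy--Schwarz inequality, $\int_{UM} f^2T^2\,d\mu\geq R^2$. By \eqref{eqa}, $a^{-1}f^2d\mu$ is a probability measure. So \eqref{eqarea} and Jensen's inequality yield
\begin{equation}\label{eqjensen}
V_{(\Mtil,\htil)}(R)\geq\int_{UM}\Phi(T^2)\,f^2d\mu\geq a\,\Phi\Big(\frac1a\int_{UM}T^2f^2d\mu\Big)\geq a\,\Phi\Big(\frac{R^2}{a}\Big).
\end{equation}
The last term is $a\,V_{\Hyp^2}(R/\sqrt{a})$.
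\end{proof}

\begin{proof}[Proof of Theorem \ref{mainA}]
Here $a\leq 1$, so Theorem \ref{mainB} gives
\[
V_{(\Mtil,\htil)}(R)\geq 2\pi\sum_{k\geq1}a^{1-k}\frac{R^{2k}}{(2k)!}\geq V_{\Hyp^2}(R).\qedhere
\]
\end{proof}

\begin{remark}
The last inequality is strict if $a<1$ and $R>0$, which is the form conjectured by Guth. The rigidity statement of \cite{CV} can also be read off from \eqref{eqjensen}. Suppose that equality holds in Theorem \ref{mainB} for one $R>0$. Then $T$ is constant, because $\Phi$ is strictly convex, and $fT$ is constant, by the equality case of the Cauchy--Schwarz inequality. Hence $f$ is constant and $h$ has constant curvature.
\end{remark}

\section{Proof of Theorem \ref{mainC}}\label{secconformal}

In this section we run the three steps above in dimension $n$.

\begin{proof}[Proof of Theorem \ref{mainC}]
Fix $R>0$ and write $h=f^2h_0$. Let $\mu$ be the Liouville probability measure of $h_0$, so that
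$$a:=\int_{UM}f^n\,d\mu=\frac{\vol(M,h)}{\vol(M,h_0)}\leq 1.$$
Definition \ref{deftimes}, Lemma \ref{lemexchange} and \eqref{eqlength} use neither the dimension nor the curvature. In particular, $\int_{UM} f^nT^n\,d\mu\geq R^n$ by H\"older's inequality.

The volume element of $X$ in polar coordinates is $\sigma(t)^{n-1}dt\,d\theta$, where $\sigma(t)=\sinh t$ for $\Hyp^n$ and $\sigma(t)=t$ for $\R^n$. Let $\omega$ be the volume of the unit sphere $S^{n-1}$, and put $\Phi(s)=V_X(s^{1/n})$. Then $\Phi'(t^n)=\frac{\omega}{n}(\sigma(t)/t)^{n-1}$ is positive and nondecreasing in $t>0$, so $\Phi$ is increasing and convex. Step 2 with $F(w,t)=\omega f(w)^n\sigma(t)^{n-1}$, followed by Jensen's inequality, gives
$$V_{(\Mtil,\htil)}(R)\geq\int_{UM}\Phi(T^n)\,f^nd\mu\geq a\,\Phi\Big(\frac{R^n}{a}\Big)\geq\Phi(R^n)=V_X(R).$$
The last inequality holds because $\Phi$ is convex, $\Phi(0)=0$ and $a\leq 1$.
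\end{proof}

\begin{remark}
Every metric $h$ on the $2$-torus is conformal to a flat metric of the same area. Theorem \ref{mainC} therefore contains the inequality $V_{(\Mtil,\htil)}(R)\geq\pi R^2$ of \cite[Theorem 3]{CV}.
\end{remark}

\end{document}
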